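\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Sharp Liouville Theorem for Nonlinear Dirac Equations with Finite Relative Morse Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Maalaoui conjectured that the equation $D\psi=|\psi|^{p-1}\psi$ on $\R^n$ has no non-zero solution of finite relative Morse index when $p$ is sub-critical. We prove this for all $n\geq2$ with no assumption at infinity, and we show that the true threshold is super-critical. For $n\geq13$, such a solution exists if and only if $p=\frac{n+1}{n-1}$ or $p\geq1+\frac{2}{n-3-2\sqrt n}$. This is the counterpart of Farina's theorem for a strongly indefinite first order operator. At the critical exponent we show that the Killing bubbles are the only non-zero solutions of index at most $2^{\lfloor n/2\rfloor+1}$. As an application, we obtain a priori bounds for super-critical Dirac equations on compact spin manifolds.

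\tableofcontents

\section{Introduction}
Let $D$ be the Dirac operator of $\R^n$, $n\geq2$, and let $p>1$. The equation
\begin{equation}\label{main}
D\psi=|\psi|^{p-1}\psi
\end{equation}
describes the blow-up of super-quadratic Dirac equations on spin manifolds. These problems are strongly indefinite, and their Floer complexes are graded by a relative Morse index. Whether the solutions in a given degree form a compact set is therefore a question about the solutions of (\ref{main}) with finite relative index. In his construction of Rabinowitz--Floer homology for the Dirac operator, Maalaoui \cite{Ma} conjectured that all such solutions vanish when $p<\frac{n+1}{n-1}$. His models were the theorems of Bahri and Lions \cite{BL} for the Laplacian and of Angenent and van der Vorst \cite{AV} for elliptic systems. The closest result to ours is due to Isobe \cite{Iso2}. He introduced a relative index for bounded solutions of (\ref{main}) and proved the conjecture for them when $n\geq3$.

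For the equation $-\Delta u=|u|^{p-1}u$ much more is known. Farina \cite{Fa} proved that non-zero solutions of finite Morse index exist exactly when $p$ is the Sobolev exponent or is at least the exponent $p_{JL}$ of Joseph and Lundgren \cite{JL}. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} found the corresponding threshold for the bi-Laplacian by means of a monotonicity formula. To our knowledge, no such result was known for the Dirac operator.

In this paper we show that (\ref{main}) has a threshold of its own,
$$p_*(n)=1+\frac{2}{n-3-2\sqrt n}=\frac{1+p_{JL}(n+1)}{2}\qquad(n\geq10).$$
For $p\geq p_*$ we construct solutions of index zero. For $n\geq13$ we prove that there is no non-zero solution of finite index below $p_*$, except at the critical exponent. No symmetry, boundedness or integrability is assumed. For $n\leq12$ our answer is not complete: it covers all sub-critical exponents, the critical one, the super-critical ones below $\frac{17}{9}$, and $p\geq p_*$.

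There are two difficulties. The quadratic form which computes the relative index is non-local, and we have no monotonicity formula with which to reduce the problem to homogeneous solutions. We deal with the first by passing to the cylinder, where the spectral gap of the Dirac operator yields a local stability inequality which still detects the exact threshold. For the second, we combine this inequality with two conservation laws and a weighted Schr\"odinger--Lichnerowicz formula. The weights are chosen so that nothing is lost on the singular radial solution.

At the critical exponent, Borrelli, Malchiodi and Wu \cite{BMW} showed that the solutions of least energy come from Killing spinors, and Xu \cite{Xu} showed that their energy level is isolated. We characterize the same solutions by their index, with no assumption on the energy.

\section{Preliminaries}
Spinors on $\R^n$ take values in $\mathbb{C}^N$, where $N=2^{\lfloor n/2\rfloor}$. We write $\ip{\cdot}{\cdot}$ for the real part of the Hermitian product. Spans and dimensions are real unless stated otherwise. Clifford multiplication by a vector is skew-symmetric and satisfies $X\cdot X\cdot s=-|X|^2s$, so that
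$$\ip{X\cdot s}{s}=0,\qquad\ip{X\cdot s}{Y\cdot s}=\ip XY|s|^2.$$
We will use the conformal covariance of $D$ and the Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\mathrm{Scal}$; see \cite{Gi}.

By a solution of (\ref{main}) we mean a locally bounded distributional solution. By elliptic regularity it is $C^2$, and it is smooth where it does not vanish. We set
$$\kappa=p-1,\qquad V=|\psi|^{\kappa},\qquad A=V(1+\kappa\Pi),$$
where $\Pi$ is the pointwise orthogonal projection onto $\R\psi$. The linearization of (\ref{main}) is then $D-A$. Let $D^{-1}$ be the convolution with the fundamental solution of $D$, which is $O(|x|^{1-n})$. The form $Q(\phi)=\int\ip{D^{-1}\phi}{\phi}$ is bounded on $L^{\frac{2n}{n+1}}$.

\begin{definition}\label{def}
The relative Morse index $i_{rel}(\psi)$ is the supremum of the dimensions of the spaces of compactly supported $L^2$ spinors on which
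$$I_\psi(\xi)=\int\ip{A\xi}{\xi}-Q(A\xi)$$
is negative definite.
\end{definition}

No definition on $\R^n$ is fixed in \cite{Ma}. Ours is the Birman--Schwinger form of the usual one. Indeed, on a compact manifold with invertible Dirac operator, it counts the eigenvalues of $A^{1/2}D^{-1}A^{1/2}$ which are larger than $1$. These correspond to the eigenvalues of the non-increasing family $D-\tau A$ which cross zero for $0<\tau<1$. So $i_{rel}(\psi)$ is the dimension of the negative space of $D-A$ relative to that of $D$. The grading in \cite{Ma} involves one more variable, a Lagrange multiplier, which changes this number by at most one.

Put $p_S=\frac{n+1}{n-1}$. Let $p_*$ be as in the introduction if $n\geq10$, and let $p_*=+\infty$ if $n\leq9$. Our main result is the following.

\begin{theorem}\label{A}
Let $n\geq13$ and $p>1$. Equation (\ref{main}) has a non-zero solution of finite relative Morse index if and only if $p=p_S$ or $p\geq p_*$.
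\end{theorem}

Since $p_*<\frac{17}{9}$ for $n\geq13$, it follows from the next two theorems, which hold for all $n\geq2$.

\begin{theorem}\label{B}
i) If $1<p<p_S$, or if $p_S<p<\min\{p_*,\frac{17}9\}$, then every solution of (\ref{main}) with finite relative Morse index is zero.

ii) If $n\geq10$ and $p\geq p_*$, then (\ref{main}) has a non-zero bounded solution with $i_{rel}(\psi)=0$.
\end{theorem}

We call Killing bubbles the solutions with $p=p_S$ which come from the Killing spinors of $S^n$ by a conformal diffeomorphism and stereographic projection.

\begin{theorem}\label{C}
Let $p=p_S$. A solution has finite relative Morse index if and only if it belongs to $L^{\frac{2n}{n-1}}$. A non-zero solution with $i_{rel}(\psi)\leq2N$ is a Killing bubble.
\end{theorem}

The two parts of Theorem \ref{B} are proved in Sections 5 and 6. Theorem \ref{C} and the application to compact manifolds are in Section 7.

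\section{Relative index on the cylinder}
Let $m=n-1$, $\mu=\frac m2$, $r=|x|$ and $t=\mu\log r$. The metric $(\mu/r)^2dx^2$ turns $\R^n\setminus\{0\}$ into the cylinder $\cC=\R\times S$, where $S$ is the $m$-sphere of radius $\mu$. Let $J$ be Clifford multiplication by $x/r$. The Dirac operator $\cD$ of $\cC$ satisfies
$$D\big((\mu/r)^{\mu}u\big)=(\mu/r)^{\mu+1}\cD u,\qquad\cD=J(\partial_t-B).$$
Here $B$ is self-adjoint on $L^2(S)$ and anticommutes with $J$. Explicitly, $B=1+\Gamma/\mu$, where $D=J(\partial_r-\Gamma/r)$. The operator $\Gamma$ vanishes on constant spinors and has eigenvalues $k$ and $-m-k$, for integers $k\geq0$. Also, $-\Gamma(\Gamma+m-1)$ is the componentwise Laplacian of the unit sphere. In particular $|B|\geq1$, and
\begin{equation}\label{gap}
\|\cD u\|^2=\|u_t\|^2+\|Bu\|^2\geq\|u\|^2\qquad\text{in }L^2(\cC).
\end{equation}
Thus $\|\cD^{-1}\|\leq1$, which is a form of the Hardy--Kato inequality. On spinors with compact support in $\cC$, the operator $\cD^{-1}$ corresponds to $D^{-1}$, because $r^\mu D^{-1}\phi=O(e^{-|t|})$.

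Given a solution $\psi$, we define
$$\Psi=(r/\mu)^{1/\kappa}\psi,\qquad\rho=|\Psi|,\qquad v=\rho^\kappa=\frac{rV}{\mu},\qquad\delta=1-\frac{2}{m\kappa},\qquad\Phi=e^{\delta t}\Psi.$$
Since $\Phi$ is a constant multiple of $r^\mu\psi$, we have
\begin{equation}\label{cyl}
\cD\Phi=v\Phi,\qquad\cD\Psi=(v-\delta J)\Psi,\qquad\Psi_t=(B-\delta)\Psi-vJ\Psi.
\end{equation}
The number $\delta<1$ has the sign of $p-p_S$. When $\delta>0$ we put $c=\sqrt{1-\delta^2}$. With $z=m\delta=m-\frac2\kappa$, the inequality $\delta^2\geq2\kappa c^2$ reads $z^2\geq4z+4m$, that is $z\geq2+2\sqrt n$. Hence, for $p>p_S$,
\begin{equation}\label{JL}
p<p_*\iff\delta^2<2\kappa c^2\iff\delta^2<\frac{2\kappa}{1+2\kappa}.
\end{equation}

Let $\cA=v(1+\kappa\Pi)$ and $\cL=\cD-\cA$. For $\varphi\in C^1_c(\cC)$ we introduce the local quadratic form
$$\cQ(\varphi)=\int_{\cC}\ip{\cL\varphi}{\varphi}+\ip{(\cA+1)^{-1}\cL\varphi}{\cL\varphi}.$$

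\begin{lemma}\label{local}
If $i_{rel}(\psi)$ is finite, there exists $t_0$ such that $\cQ(\varphi)\geq0$ for all $\varphi$ supported in $\{t>t_0\}$. If $i_{rel}(\psi)=0$, one can take $t_0=-\infty$.
\end{lemma}
\begin{proof}
Put $\zeta=(\cA+1)^{-1}\cL\varphi$ and $\xi=\varphi+\zeta$, so that $\cA\xi=\cD\varphi-\zeta$. Using $\|\cD^{-1}\|\leq1$ we get
\begin{align*}
I_\psi\big((\mu/r)^\mu\xi\big)&=\int_{\cC}\ip{\cD\varphi-\zeta}{\varphi+\zeta}-\ip{\cD\varphi-\zeta}{\varphi-\cD^{-1}\zeta}\\
&=\int_{\cC}\ip{\cD\varphi+\varphi}{\zeta}-|\zeta|^2-\ip{\cD^{-1}\zeta}{\zeta}\\
&\leq\int_{\cC}\ip{\cL\varphi+(\cA+1)\varphi}{\zeta}=\cQ(\varphi).
\end{align*}
The map $\varphi\mapsto\xi$ is linear, so a space on which $\cQ$ is negative definite has dimension at most $i_{rel}(\psi)$. This gives the second claim. If the first one failed, there would be infinitely many $\varphi$ with disjoint supports and $\cQ(\varphi)<0$, and $\cQ$ would be negative definite on their span.
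\end{proof}

We also need the Pohozaev identity in local form. Let $T=\ip{J\Psi_t}{\Psi}$, and define a vector field $j$ on $\cC$ by $\ip je=\ip{e\cdot\Psi_t}{\Psi}$. Its $t$-component is $T$. Differentiating (\ref{cyl}) in $t$ we find
\begin{equation}\label{div}
\operatorname{div}j=\ip{\cD\Psi_t}{\Psi}-\ip{\Psi_t}{\cD\Psi}=\kappa v\rho\rho_t-2\delta T.
\end{equation}

\begin{lemma}\label{poho}
Let $\cH(t)=e^{2\delta t}\int_S\big(T-\frac{\kappa}{p+1}\rho^{p+1}\big)$. If $\delta\neq0$ and $\liminf_{t\to+\infty}|\cH(t)|=0$, then $\psi=0$.
\end{lemma}
\begin{proof}
By (\ref{div}) we have $\cH'=-\frac{2\delta\kappa}{p+1}\int_Sv|\Phi|^2$, so $\cH$ is monotone. Moreover $e^{2\delta t}T=\ip{J\Phi_t}{\Phi}$, and $\psi$ is $C^1$ at the origin, so $\cH\to0$ as $t\to-\infty$. Hence $\cH\equiv0$ and $\Phi=0$.
\end{proof}

\section{Integral estimates}
In this section $\psi$ has finite relative index and $t_0$ is given by Lemma \ref{local}. Cut-off functions are non-negative, depend on $t$ alone, and have compact support in $(t_0,+\infty)$. We prove the estimates for $C^1$ cut-offs, and they extend to Lipschitz ones by approximation. Unmarked integrals are over $\cC$.

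\subsection{An estimate for all exponents}
\begin{lemma}\label{basic}
Let $k=\frac{p+1}{p-1}$. For every cut-off function $\zeta$,
$$\int e^{2\delta t}\rho^{p+1}\zeta^{2k}\leq C\int_{\R}e^{2\delta t}|\zeta'|^{2k}\,dt.$$
\end{lemma}
\begin{proof}
We have $\cL(\eta\Phi)=-\kappa v\eta\Phi+\eta'J\Phi$, and so
$$0\leq\cQ(\eta\Phi)=\int\Big(\frac{\eta'^2}{v+1}-\frac{\kappa v(v+1)}{pv+1}\eta^2\Big)|\Phi|^2\leq\int\Big(\eta'^2-\frac\kappa pv\eta^2\Big)|\Phi|^2.$$
Take $\eta=\zeta^k$. Since $\rho^2\zeta^{2k-2}=(\rho^{p+1}\zeta^{2k})^{\frac2{p+1}}$, H\"older's inequality gives the result.
\end{proof}

\subsection{The sharp estimate}
\begin{proposition}\label{sharp}
Let $p_S<p<\min\{p_*,\frac{17}9\}$. There exists $C=C(n,p)$ such that, for every cut-off function $\eta$,
$$\int(1+v)^3\rho^2\eta^2\leq C\int(1+v)\rho^2\eta'^2.$$
\end{proposition}

Under this assumption we have $\delta>0$ and $\frac2m<\kappa<\frac89$, hence $m\geq3$. Where $\Psi\neq0$ we put $\hat\Psi=\Psi/\rho$ and
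$$Z=\Psi_t-\rho_t\hat\Psi,\qquad Y=\delta Z,\qquad X=\nabla v\cdot\Psi.$$
These spinors are orthogonal to $\Psi$, and $|X|=\kappa v|\nabla\rho|$. We extend them by zero to $\{\Psi=0\}$, where $\nabla\Psi=0$ almost everywhere. If $F$ is smooth on $[0,\infty)$, then $F(v)\Psi$ is $C^1$. So the zeros of $\Psi$ do not affect the integrations by parts below.

To keep track of the errors coming from the cut-off, let
$$\cE=\int\Big[(1+v)^3\rho^2+(1+v)\big(|\nabla\rho|^2+|Z|^2\big)\Big]\eta^2,\qquad\cF=\int(1+v)\rho^2\eta'^2.$$
We write $\simeq$ and $\lesssim$ for equalities and inequalities which hold up to an error bounded by $C(n,p)(\sqrt{\cE\cF}+\cF)$. If $F$ is continuous and $|F(v)|\leq C(1+v)^2$, then $F(v)\rho\rho_t$ is the $t$-derivative of a function bounded by $C(1+v)^2\rho^2$. Therefore
\begin{equation}\label{exact}
\int F(v)\rho\rho_t\,\eta^2\simeq0.
\end{equation}

\begin{lemma}\label{laws}
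We have $\int T\eta^2\simeq0$ and $\int\big(2\ip XY+4|Y|^2+4\delta^2\rho_t^2\big)\eta^2\simeq0$.
\end{lemma}
\begin{proof}
Multiplying (\ref{div}) by $\eta^2$ and using (\ref{exact}) gives the first relation. Now multiply (\ref{div}) by $v\eta^2$. Since $\ip j{\nabla v}=-\ip{X}{\Psi_t}=-\ip XZ$, we obtain
$$\int\ip XZ\eta^2\simeq-2\delta\int vT\eta^2.$$
On the other hand, the last equation in (\ref{cyl}) gives
$$\int_S\big(|\Psi_t|^2-vT\big)=\frac12\frac{d}{dt}\int_S\ip{(B-\delta)\Psi}{\Psi}=\frac12\frac d{dt}\int_S\rho\rho_t.$$
So $\int vT\eta^2\simeq\int(\rho_t^2+|Z|^2)\eta^2$. We substitute this above and multiply by $2\delta$.
\end{proof}

The stability inequality will produce the functions
$$\Lambda(v)=\delta^2-2\kappa v^2,\qquad H(v)=2v+\frac{\Lambda(v)}{pv+1}=\frac{2v^2+2v+\delta^2}{pv+1}.$$
The weight $H$ is comparable to $1+v$, and $H>\frac{2v}p$. Since $vH$ increases and $H/v$ decreases, we have $|vH'|\leq H$. A direct computation gives, for $v\geq0$,
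\begin{equation}\label{H1}
H+\kappa vH'=2v+\frac{2\kappa v(v+1)+\delta^2\big(1+(1-\kappa)pv\big)}{(pv+1)^2}>2v.
\end{equation}

\begin{lemma}\label{stab}
We have
$$0\lesssim\int\Big[\Lambda H\rho^2+\frac92\kappa^2v|\nabla\rho|^2+2\delta^2v|Z|^2\Big]\eta^2.$$
\end{lemma}
\begin{proof}
We use the test spinor $\eta\varphi$, with $\varphi=(2v-\delta J)\Psi$. By (\ref{cyl}),
$$\cD(v\Psi)=X+v(v-\delta J)\Psi,\qquad\cD(J\Psi)=-\Psi_t-B\Psi=-2\Psi_t-(\delta+vJ)\Psi.$$
Since $\cA\varphi=2pv^2\Psi-\delta vJ\Psi$, the multiples of $J\Psi$ cancel and
$$\cL\varphi=\Lambda\Psi+2\delta\Psi_t+2X=(\Lambda\rho+2\delta\rho_t)\hat\Psi+2(X+Y).$$
It follows that
\begin{align*}
\ip{\cL\varphi}{\varphi}&=2v\Lambda\rho^2+(4-2\kappa)\delta v\rho\rho_t+2\delta^2T,\\
\ip{(\cA+1)^{-1}\cL\varphi}{\cL\varphi}&=\frac{(\Lambda\rho+2\delta\rho_t)^2}{pv+1}+\frac{4|X+Y|^2}{v+1}.
\end{align*}
We have $\cL(\eta\varphi)=\eta\cL\varphi+\eta'J\varphi$. The terms of $\cQ(\eta\varphi)$ which contain $\eta'$ are errors, because $\ip{J\varphi}{\varphi}=0$ and
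$$\int\frac{|\cL\varphi|^2}{1+v}\eta^2\leq C\cE,\qquad\int\frac{|\varphi|^2}{1+v}\eta'^2\leq C\cF.$$
Hence $\cQ(\eta\varphi)\geq0$, together with (\ref{exact}) and the first relation of Lemma \ref{laws}, gives
$$0\lesssim\int\Big[\Lambda H\rho^2+4\delta^2\rho_t^2+\frac{4|X+Y|^2}{v+1}\Big]\eta^2.$$
We subtract the second relation of Lemma \ref{laws}. It then remains to check that, for $v>0$,
$$\frac{4|X+Y|^2}{v+1}-2\ip XY-4|Y|^2\leq\frac9{2v}|X|^2+2v|Y|^2.$$
The right-hand side minus the left-hand side, multiplied by $v+1$, is
$$\frac{v+9}{2v}|X|^2+2(v-3)\ip XY+2v(v+3)|Y|^2.$$
This is non-negative because $(v-3)^2\leq(v+9)(v+3)$.
\end{proof}

The next lemma uses the equation only.

\begin{lemma}\label{boch}
With $\theta=1-\frac{3}{4(m-1)}$, we have
$$0\lesssim\int\Big[(v^2-c^2)H\rho^2-(H+\kappa vH')|\nabla\rho|^2-\theta H|Z|^2\Big]\eta^2.$$
\end{lemma}
\begin{proof}
Let $\chi=\sqrt{H(v)}$, $u=\chi\Psi$ and $\gamma=\frac{\kappa vH'}{2H}$. Then $\rho\nabla\chi=\gamma\chi\nabla\rho$ and $|\gamma|\leq\frac12$. We compute $\|\cD(\eta u)\|^2$ in two ways.

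First, $\cD u=\chi(v-\delta J)\Psi+\nabla\chi\cdot\Psi$. The cross term in $|\cD u|^2$ is $-2\delta\gamma H\rho\rho_t$, which is covered by (\ref{exact}). So
\begin{equation}\label{way1}
\|\cD(\eta u)\|^2\simeq\int H\big[(v^2+\delta^2)\rho^2+\gamma^2|\nabla\rho|^2\big]\eta^2.
\end{equation}

Second, let $\cD_S=-JB$ be the tangential part of $\cD$. For $e$ tangent to $S$, let $\cP_eu=\nabla_eu+\frac1me\cdot\cD_Su$ be the twistor operator of $S$. The scalar curvature of $S$ is $\frac{4(m-1)}m$, so the Schr\"odinger--Lichnerowicz formula reads
$$\int_S|Bu|^2=\int_S|u|^2+\frac m{m-1}|\cP u|^2.$$
By (\ref{gap}) we get
\begin{equation}\label{way2}
\|\cD(\eta u)\|^2\simeq\int\Big[H\big(\rho^2+(1+\gamma)^2\rho_t^2+|Z|^2\big)+\frac m{m-1}|\cP u|^2\Big]\eta^2.
\end{equation}

We bound the last term from below at a point where $\Psi\neq0$. Let $g=|\nabla^S\rho|$ and choose a unit vector $e$ tangent to $S$ with $e(\rho)=g$. Since $\sum e_i\cdot\cP_{e_i}u=0$ in an orthonormal frame of $S$, we have $|\cP u|^2\geq\frac m{m-1}|\cP_eu|^2$. Moreover
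$$\cD_Su=\nabla^S\chi\cdot\Psi+\chi(v-\delta J)\Psi-\chi J\Psi_t.$$
Put $z=\ip{e\cdot JZ}{\hat\Psi}$, so that $|z|\leq|Z|$. Then $\ip{e\cdot\cD_Su}{\hat\Psi}=-\chi(\gamma g+z)$, while $\ip{\nabla_eu}{\hat\Psi}=\chi(1+\gamma)g$. Therefore
\begin{align*}
\frac m{m-1}|\cP u|^2&\geq\Big(\frac m{m-1}\ip{\cP_eu}{\hat\Psi}\Big)^2=H\Big((1+\gamma)g+\frac{g-z}{m-1}\Big)^2\\
&\geq H\Big((1+\gamma)^2g^2-\frac{3|Z|^2}{4(m-1)}\Big).
\end{align*}
In the last step we used $g(g-z)\geq-\frac{z^2}4$ and $0<1+\gamma\leq\frac32$. We now compare (\ref{way1}) with (\ref{way2}), and use $H(1+2\gamma)=H+\kappa vH'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We first check that $2\kappa\theta>p\delta^2$. If $m\geq4$, then $\kappa>\frac2m$ gives
$$\frac\kappa{1+2\kappa}>\frac2{m+4}\geq\frac3{4(m-1)}.$$
So $\theta>\frac p{1+2\kappa}$, and the claim follows from (\ref{JL}). If $m=3$, it follows from $\theta=\frac58$, $\frac23<\kappa<\frac89$ and $\delta<\frac14$.

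By this inequality, by (\ref{JL}), and because $\kappa<\frac89$, we can choose $\lambda<2\kappa$ such that
$$\lambda c^2>\delta^2,\qquad2\lambda>\frac92\kappa^2,\qquad\lambda\theta>p\delta^2.$$
Add $\lambda$ times the inequality of Lemma \ref{boch} to that of Lemma \ref{stab}. The coefficient of $\rho^2$ becomes
$$-H\big[(\lambda c^2-\delta^2)+(2\kappa-\lambda)v^2\big]\leq-\varepsilon(1+v)^3$$
for some $\varepsilon=\varepsilon(n,p)>0$. By (\ref{H1}) and $H>\frac{2v}p$, the coefficients of $|\nabla\rho|^2$ and $|Z|^2$ are at most $-\varepsilon(1+v)$, after decreasing $\varepsilon$. Hence $\varepsilon\cE\leq C(\sqrt{\cE\cF}+\cF)$, which gives $\cE\leq C\cF$.
\end{proof}

\section{Non-existence}
We now prove part i) of Theorem \ref{B}. Let $\psi$ be a solution of finite relative index.

\subsection{The sub-critical case}
Here $\delta<0$. By Lemma \ref{basic}, $\Psi$ is bounded in $L^{p+1}([a,a+1]\times S)$, uniformly for large $a$. By (\ref{cyl}) and interior elliptic estimates, $\Psi_t$ is bounded in $L^{\frac{p+1}p}$ on the same sets. Hence $\int_a^{a+1}|\cH|\leq Ce^{2\delta a}\to0$, and Lemma \ref{poho} gives $\psi=0$. \qed

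\subsection{The super-critical case}
Let $p_S<p<\min\{p_*,\frac{17}9\}$.

\emph{Step 1: $\Psi\in L^2(\{t>0\})$, and $\psi=0$ if $i_{rel}(\psi)=0$.} Let $0\leq\zeta\leq1$ and $2k\geq3+\frac2\kappa$. By distinguishing whether $\varepsilon(1+v)^2\zeta^2\geq1$ or not, we see that
$$(1+v)\rho^2\zeta^{2k-2}\leq\varepsilon(1+v)^3\rho^2\zeta^{2k}+C_\varepsilon.$$
So Proposition \ref{sharp} with $\eta=\zeta^k$ bounds the integral of $(1+v)^3\rho^2$ over $[a,a+1]\times S$, uniformly for $a\geq t_0+2$. Now use a cut-off which decreases linearly from $1$ to $0$ on $[a,2a]$. This interval contributes $O(1/a)$ to the right-hand side in Proposition \ref{sharp}. Letting $a\to\infty$ gives the first claim. If $t_0=-\infty$, we do the same at both ends and find $\Psi=0$.

\emph{Step 2: $v$ is bounded.} We use a standard point selection, as in \cite{PQS}. Suppose that $|x_k|V(x_k)\to\infty$, so that $|x_k|\to\infty$. On the ball $B(x_k,|x_k|/2)$, let $d$ be the distance to the boundary and let $y_k$ be a maximum point of $dV$. Put $\ell_k=1/V(y_k)$. Then $|y_k|\to\infty$, $\ell_k/|y_k|\to0$ and $d(y_k)/\ell_k\to\infty$. Also $V\leq2/\ell_k$ on $B(y_k,d(y_k)/2)$. Along a subsequence, $\ell_k^{1/\kappa}\psi(y_k+\ell_kx)$ therefore converges locally uniformly to a solution $\psi_\infty$ with $|\psi_\infty(0)|=1$.

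By Step 1, $\psi_\infty$ does not have index zero. So there is a compactly supported $\xi$ with $I_{\psi_\infty}(\xi)=-1$. The spinors $\xi_k(x)=\ell_k^{-\mu}\xi((x-y_k)/\ell_k)$ satisfy $I_\psi(\xi_k)\to-1$ and $\|A\xi_k\|_{L^1}\leq C\ell_k^{\mu}$. For fixed $i$ and large $k$ the supports of $\xi_i$ and $\xi_k$ are disjoint. The bound on the kernel of $D^{-1}$ then gives, for the associated bilinear form,
$$|I_\psi(\xi_i,\xi_k)|\leq C_i\,\ell_k^\mu|y_k|^{-2\mu}\longrightarrow0.$$
Hence $I_\psi$ is negative definite on the span of a sufficiently sparse subsequence. This contradicts the finiteness of the index.

\emph{Step 3: conclusion.} By Step 2 and elliptic estimates, $\Psi$ is uniformly continuous. With Step 1, this shows that $v\to0$ uniformly as $t\to+\infty$. Fix $\gamma\in(\delta,1)$, and then $\varepsilon>0$ and $t_1$ such that $v^2+\gamma^2\leq1-\varepsilon$ for $t\geq t_1$. By (\ref{gap}) and (\ref{cyl}), every compactly supported Lipschitz function $\eta(t)$ satisfies
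$$\int\eta^2|\Phi|^2\leq\int(v^2\eta^2+\eta'^2)|\Phi|^2.$$
Let $\eta$ increase linearly from $0$ to $1$ on $[t_1-1,t_1]$, be equal to $1$ on $[t_1,a]$, and be equal to $e^{-\gamma(t-a)}$ for $t\geq a$. The inequality extends to this $\eta$ because $|\Phi|\leq Ce^{\delta t}$. It bounds the integral of $|\Phi|^2$ over $[t_1,a]\times S$ independently of $a$.

Thus $\Phi$ and $\cD\Phi=v\Phi$ belong to $L^2(\cC)$, and so does $\Phi_t$ by (\ref{gap}). It follows that $\cH$ is integrable, and Lemma \ref{poho} gives $\psi=0$. \qed

\section{Stability of the radial solutions}
In this section we prove part ii) of Theorem \ref{B}. By (\ref{JL}) we have $\delta>0$ and $\delta^2\geq2\kappa c^2$. Define the angles $\vartheta_*\in(0,\frac\pi4)$, $\gamma\in(0,\frac\pi2)$ and $\beta_*$ by
$$\sin2\vartheta_*=c,\qquad\cos2\vartheta_*=\delta,\qquad\tan\gamma=\frac\delta{2c},\qquad\beta_*=\vartheta_*+\gamma.$$
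Since $\sin2\beta_*=c\cos2\gamma+\delta\sin2\gamma$, we have
$$\sin2\beta_*-c(1+\kappa\cos^2\gamma)=\Big(\frac{\delta^2}{2c}-\kappa c\Big)\cos^2\gamma\geq0.$$
In particular $\beta_*<\frac\pi2$. For $0\leq\vartheta\leq\vartheta_*$ we have $|\cos(\beta_*+\vartheta)|\leq\cos(\beta_*-\vartheta)\leq\cos\gamma$. Hence
\begin{equation}\label{barrier}
v\big(1+\kappa\cos^2(\beta_*\pm\vartheta)\big)\leq\sin2\beta_*\qquad\text{for }0\leq v\leq c,\quad0\leq\vartheta\leq\vartheta_*.
\end{equation}

\begin{lemma}\label{radial}
Let $s$ be a constant unit spinor. Equation (\ref{main}) has a bounded solution with $\psi(0)=s$ and $\Psi=\rho(t)e^{-\vartheta(t)J}s$, where $0<v\leq c$ and $0\leq\vartheta\leq\vartheta_*$.
\end{lemma}
\begin{proof}
With the usual radial ansatz $\psi=(f(r)-g(r)J)s$, the equation becomes
$$f'=-Vg,\qquad(r^mg)'=r^mVf.$$
The contraction principle gives a solution near $r=0$ with $f(0)=1$ and $g=\frac rn+o(r)$. Writing $\Psi=(x-yJ)s$, we get from (\ref{cyl}) the autonomous system
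$$(\dot x,\dot y)=F(x,y)=\big((1-\delta)x-vy,\ -(1+\delta)y+vx\big).$$
The polar coordinates of $(x,y)$ are $(\rho,\vartheta)$, and $\dot\vartheta=v-\sin2\vartheta$. The point $P$ with $v=c$ and $\vartheta=\vartheta_*$ is an equilibrium.

Let $e=(\cos\beta_*,\sin\beta_*)$. Consider the closed triangle bounded by the $x$-axis, the segment from $0$ to $P$, and the line $P+\R e$. Since $\vartheta_*<\beta_*<\frac\pi2$, it lies in the sector $\{v\leq c,\ 0\leq\vartheta\leq\vartheta_*\}$. On the first side $\dot\vartheta=v\geq0$, and on the second side $\dot\vartheta=v-c\leq0$. The inner normal of the third side is $\nu=(-\sin\beta_*,\cos\beta_*)$. Along this side, by (\ref{barrier}),
$$\frac d{d\tau}\ip{F(P-\tau e)}{\nu}=\sin2\beta_*-v\big(1+\kappa\cos^2(\beta_*-\vartheta)\big)\geq0.$$
As $F(P)=0$, we get $\ip F\nu\geq0$ there. So the triangle is positively invariant.

Our orbit satisfies $\rho\to0^+$ and $\vartheta\to0^+$ as $t\to-\infty$. It therefore starts in the triangle and stays in it for all times. Finally $V\leq\mu c/r$, so $\psi$ is bounded.
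\end{proof}

\begin{proposition}
The solution of Lemma \ref{radial} has relative index zero.
\end{proposition}
\begin{proof}
The projection $\Pi$ mixes the eigenspaces of $B$, so we first replace it by a larger one. Let $W\subset L^2(S)$ be the closed span of the spinors $hs$ and $B(hs)=hs+J\,\nabla h\cdot s$, where $h$ runs over the real spherical harmonics. By the quadratic equation for $\Gamma$, each such pair spans a $B$-invariant space. So $W$ has an orthonormal basis $(e_i)$ with $Be_i=\lambda_ie_i$.

The space $JW$ is also $B$-invariant. It is spanned by Clifford products of real vector fields with $s$, so it is orthogonal to every $hs$, and hence to $W$. Consequently $L^2(S)$ is the orthogonal sum of the planes $\operatorname{span}(e_i,Je_i)$ and of a space $W'$ invariant under $B$ and $J$.

At time $t$, the operator $\Pi$ is an orthogonal projection of $L^2(S)$ whose range lies in $e^{-\vartheta J}W$. Let $\tilde\Pi$ be the orthogonal projection onto $e^{-\vartheta J}W$, and let $\tilde\cA=v(1+\kappa\tilde\Pi)$. Then $\tilde\cA^{-1}\leq\cA^{-1}$. By density, in Definition \ref{def} we may take $\xi$ to vanish near the origin. So it is enough to prove that
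$$\int\ip{\cD^{-1}\phi}{\phi}\leq\int\ip{\tilde\cA^{-1}\phi}{\phi}$$
for every $\phi\in L^2$ supported in $K\times S$, where $K$ is a compact interval.

If this fails, the compact operator $1_K\tilde\cA^{1/2}\cD^{-1}\tilde\cA^{1/2}1_K$ has an eigenvalue $\frac1\tau>1$. Then there is a non-zero $u\in L^2(\cC)$ with
$$\cD u=\tau1_K\tilde\cA u.$$
This equation respects the above decomposition. On $W'$ we have $\tilde\cA=v<1$, so the component of $u$ in $W'$ vanishes by (\ref{gap}). A non-zero component in $\operatorname{span}(e_i,Je_i)$ solves a linear ordinary differential equation. It can be written as $R(t)e^{-\beta(t)J}e_i$, where $R$ does not vanish and
$$\dot\beta=\tau1_Kv\big(1+\kappa\cos^2(\beta-\vartheta)\big)-\lambda_i\sin2\beta.$$

Suppose that $\lambda_i\geq1$. Square integrability forces $\beta\equiv0$ to the left of $K$ and $\beta\equiv\frac\pi2$ to the right of $K$, modulo $\pi$. This is impossible, since $[0,\beta_*]$ is positively invariant by (\ref{barrier}). If $\lambda_i\leq-1$, then $\beta$ must pass from $\frac\pi2$ to $0$ modulo $\pi$. This is again impossible, since $[\frac\pi2,\pi-\beta_*]$ is positively invariant. Hence $u=0$, a contradiction.
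\end{proof}

\section{Applications}
\subsection{The critical case}
We prove Theorem \ref{C}. Here $\delta=0$. If the index is finite, apply Lemma \ref{basic} with a cut-off decreasing linearly on $[a,2a]$, and let $a\to\infty$. This gives $\psi\in L^{\frac{2n}{n-1}}$. Conversely, if $\psi\in L^{\frac{2n}{n-1}}$, then $A\in L^n$. So $A^{1/2}D^{-1}A^{1/2}$ is compact on $L^2$ and the index is finite.

Let $\psi\neq0$ be such a solution. We recall the following facts from \cite{Iso1,BMW}. By stereographic projection, $\psi$ corresponds to a $C^1$ solution on the unit sphere $S^n$. It satisfies $\int V^n\geq(\frac n2)^n|S^n|$, with equality only for Killing bubbles. The operator $A^{1/2}D^{-1}A^{1/2}$ is conformally invariant, so we work on $S^n$ from now on. We put $w=\frac2nV$ and $\Omega=\{w>0\}$. Assuming that $\int w^n>|S^n|$, we must show that $i_{rel}(\psi)\geq2N+1$.

The first step is Hijazi's argument \cite{Hi}. In the metric $\tilde g=w^2g_{S^n}$ on $\Omega$, the solution becomes an eigenspinor $\tilde\psi$ of constant length with eigenvalue $\frac n2$. The Schr\"odinger--Lichnerowicz formula and $|\nabla\tilde\psi|^2\geq\frac1n|D\tilde\psi|^2$ give $\mathrm{Scal}_{\tilde g}\leq n(n-1)$. This means that
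\begin{equation}\label{scal}
n-2\Delta\log w-(n-2)|\nabla\log w|^2\leq nw^2\qquad\text{in }\Omega.
\end{equation}
We multiply by $(w^{n-1}-\varepsilon)_+$, integrate by parts and let $\varepsilon\to0$, to get
\begin{equation}\label{hij}
\int_\Omega w^{n-1}+w^{n-3}|\nabla w|^2\leq\int w^{n+1}.
\end{equation}

Let $\sigma$ be a unit Killing spinor, with $\nabla_X\sigma=-\frac12X\cdot\sigma$, and let $\varphi=w^{n/2}\sigma\in C^1$. It corresponds to a twistor spinor of $\tilde g$. Such spinors are a known source of upper eigenvalue bounds; see \cite{CS}.

\begin{lemma}\label{green}
We have $Q(V\varphi)>\frac n2\int w^n$.
\end{lemma}
\begin{proof}
Let $a=\frac{n(n-2)}4$ and $L=-\Delta+a$. The Killing equation gives, for every real function $h$,
$$D\big(\nabla h\cdot\sigma+\tfrac{n-2}2h\sigma\big)=(Lh)\sigma.$$
If $n=2$, this and $D\sigma=\sigma$ give $Q(V\varphi)=\frac1{4\pi}(\int w^2)^2>\int w^2$.

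If $n\geq3$, let $h=aL^{-1}(w^{\frac{n+2}2})$, which is positive. We obtain $Q(V\varphi)=\frac n2\int w^{\frac{n+2}2}h$. By (\ref{scal}), the function $u=w^{\frac{n-2}2}$ satisfies $Lu\leq Lh$ in $\Omega$. So $u-h$ has no positive maximum, and $u\leq h$. This gives the weak inequality. In case of equality, $u=h$ on $\Omega$. Then $\Omega$ is closed, so $\Omega=S^n$ and $\mathrm{Scal}_{\tilde g}=n(n-1)$. By Obata's theorem \cite{Ob}, such a conformal metric is isometric to the round one. This contradicts $\int w^n>|S^n|$.
\end{proof}

Now let
$$\phi=V\varphi+D\varphi=\tfrac n2(w+1)w^{n/2}\sigma+\nabla w^{n/2}\cdot\sigma,$$
which vanishes outside $\Omega$. By Lemma \ref{green} and (\ref{hij}),
\begin{align*}
Q(\phi)&=Q(V\varphi)+2\int V|\varphi|^2+\int\ip{D\varphi}{\varphi}>n\int(w^n+w^{n+1})\\
&\geq\frac n2\int_\Omega(w+1)^2w^{n-1}+w^{n-3}|\nabla w|^2=\int_\Omega V^{-1}|\phi|^2.
\end{align*}
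The map $\sigma\mapsto\phi$ is linear, and these Killing spinors form a space of dimension $2N$. So the eigenspaces of $V^{1/2}D^{-1}V^{1/2}$ with eigenvalue larger than $1$ span a space $E$ of dimension at least $2N$. In addition, $V^{1/2}\psi$ is an eigenvector with eigenvalue $1$. On $V^{1/2}E\oplus\R V\psi$ we therefore have
$$Q(\phi)\geq\int_\Omega V^{-1}|\phi|^2\geq\int_\Omega\ip{A^{-1}\phi}{\phi}.$$
The first inequality is strict unless $\phi\in\R V\psi$, and the second one is strict for $\phi=V\psi$. Hence $A^{1/2}D^{-1}A^{1/2}$ has at least $2N+1$ eigenvalues larger than $1$. The spinors $A^{1/2}\xi$, with $\xi$ as in Definition \ref{def}, are dense in $L^2(\Omega)$. So $i_{rel}(\psi)\geq2N+1$. \qed

\subsection{Compact spin manifolds}
We return to the question of \cite{Ma}, namely whether the index controls the solutions. For sub-critical $p$ and $n\geq3$, compactness under a bound on the index is due to Isobe \cite{Iso2}.

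\begin{theorem}
Let $M$ be a closed Riemannian spin manifold of dimension $n\geq2$ with invertible Dirac operator. Let $f$ be a smooth positive function and let $p$ be as in Theorem \ref{B} i). For every $k$, the continuous solutions of $D\psi=f|\psi|^{p-1}\psi$ with relative index at most $k$ form a relatively compact subset of $C^1$. If $n\geq13$, this holds for all $p<p_*$ other than $p_S$.
\end{theorem}
\begin{proof}
By elliptic estimates it is enough to bound $\|\psi\|_{L^\infty}$. Suppose that it tends to infinity along a sequence $\psi_i$. Rescale the metric and the spinor so that $f|\psi_i|^{p-1}$ has maximum $1$. In normal coordinates at a maximum point, and up to a constant factor, a subsequence converges locally uniformly to a non-zero solution $\psi$ of (\ref{main}). The linearized potentials $A_i$ converge locally uniformly to $A$.

Let $D_i$ be the rescaled Dirac operators and $Q_i$ the forms of their inverses. By scale invariance, the $Q_i$ are uniformly bounded on $L^{\frac{2n}{n+1}}$. If $\varphi\in C_c^\infty(\R^n)$, then $D_i\varphi\to D\varphi$, and so $Q_i(D\varphi)\to Q(D\varphi)$. The spinors $D\varphi$ are dense in $L^{\frac{2n}{n+1}}(\R^n)$, because there is no non-zero harmonic spinor in the dual space. Hence $Q_i(A_i\xi)\to Q(A\xi)$ for every compactly supported $\xi\in L^2$. It follows that $i_{rel}(\psi)\leq k$, which contradicts Theorem \ref{B}.
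\end{proof}

The restriction $p<\frac{17}9$ enters only through Proposition \ref{sharp}, where it serves to absorb the gradient terms. We have not been able to remove it.\\

\textbf{Conjecture:} Theorem \ref{A} holds in every dimension $n\geq2$.

\end{document}
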